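\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand\cE{{\mathcal E}}
\newcommand\cH{{\mathcal H}}
\newcommand\cI{{\mathcal I}}
\newcommand\gi{\gamma^{-1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{claim}[theorem]{Claim}

\title{The inverse domination conjecture is false:\\ sharp bounds for graphs and uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \textit{inverse domination number} $\gi$ of a graph or hypergraph without isolated vertices is the smallest size of a dominating set that is disjoint from some minimum dominating set. The Inverse Domination Conjecture, which goes back to 1991, states that $\gi$ never exceeds the independence number $\alpha$. We disprove it by a graph on $37$ vertices, and we determine how badly it fails. We prove that
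$$\gi\le \alpha+\left\lfloor \frac{\gamma}{2}\right\rfloor-2$$
whenever the domination number $\gamma$ is at least $6$. Equality can hold for every odd $\gamma\ge 5$ and every $\alpha>\gamma$, in graphs and in $k$-uniform hypergraphs with $k\le\gamma$. In particular, for even $\alpha\ge 6$, the largest inverse domination number of a graph with independence number $\alpha$ is exactly $\frac32\alpha-3$.
\end{abstract}

\section{Introduction}

This paper determines how large a second dominating set may have to be, in terms of the domination number and the independence number.

Most extremal questions on domination concern a single dominating set. For instance, Bujt\'as, Patk\'os, Tuza and Vizer \cite{BPTV} asked how few vertices a $k$-uniform hypergraph with a prescribed domination number can have, and found the answer up to a constant factor in the second term. One of the variants they list at the end of their paper is inverse domination, studied for hypergraphs by Jose and Tuza \cite{JT}. Here a minimum dominating set is chosen first, and a second dominating set must be found among the remaining vertices.

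Let $\cH=(V(\cH),\cE(\cH))$ be a finite hypergraph. Two distinct vertices are \textit{adjacent}, or \textit{neighbors}, if some edge contains both. A vertex is \textit{isolated} if it has no neighbor. Throughout the paper, graphs and hypergraphs have no isolated vertices. A set $S$ \textit{dominates} a set $U$ if each vertex of $U$ lies in $S$ or has a neighbor in $S$, and $S$ is a \textit{dominating set} if it dominates $V(\cH)$. A set is \textit{independent} if no two of its vertices are adjacent (for hypergraphs this is also called strong independence), and it is a \textit{clique} if any two of them are. We write $\gamma(\cH)$ for the smallest size of a dominating set and $\alpha(\cH)$ for the largest size of an independent set. Every maximal independent set is dominating, so $\gamma(\cH)\le\alpha(\cH)$.

If $D$ is a minimum dominating set, then every $d\in D$ has a neighbor outside $D$, since otherwise $D\setminus\{d\}$ would be dominating. Thus $V(\cH)\setminus D$ is dominating, as Ore \cite{Ore} observed. The \textit{inverse domination number} $\gi(\cH)$ is the smallest size of a dominating set that is disjoint from at least one minimum dominating set. All three parameters depend only on the adjacency relation. Hence any inequality among them that holds for graphs also holds for hypergraphs.

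Kulli and Sigarkanti \cite{KS} introduced inverse domination in 1991 and asserted that
\begin{equation}\label{eq:conj}
\gi(G)\le\alpha(G)
\end{equation}
for every graph $G$. Their proof was erroneous, as discussed by Domke, Dunbar and Markus \cite{DDM}, and \eqref{eq:conj} became known as the \textit{Inverse Domination Conjecture}. It is one of the ten problems in Hedetniemi's list \cite{Hed}. It was verified for several classes, including bipartite and claw-free graphs, by Frendrup, Henning, Randerath and Vestergaard \cite{FHRV}, and for $\gamma(G)\le4$ by Johnson, Prier and Walsh \cite{JPW}. The strongest general results we know of are due to Krop, McDonald and Puleo \cite{KMP}. They proved that \eqref{eq:conj} holds if $\gamma(G)\le5$ or $|V(G)|\le16$, that
\begin{equation}\label{eq:kmp}
\gi(G)\le\alpha(G)+\left\lfloor\frac{\gamma(G)-1}{2}\right\rfloor
\end{equation}
holds for every graph, and that $\gi(G)\le\frac32\alpha(G)-1$ unless $G$ is complete.

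Our first theorem shows that the conjecture is false in every uniformity, and that the factor $\frac32$ cannot be lowered.

\begin{theorem}\label{thm:main}
Let $k\ge2$, let $\gamma\ge\max\{5,k\}$ be odd, and let $\alpha>\gamma$. There is a connected $k$-uniform hypergraph $\cH$ with $\gamma(\cH)=\gamma$, $\alpha(\cH)=\alpha$ and
$$\gi(\cH)=\alpha+\frac{\gamma-5}{2}.$$
In particular, there is a graph on $37$ vertices with $\gamma=7$, $\alpha=8$ and $\gi=9$.
\end{theorem}

Inequality \eqref{eq:conj} does become true if $\alpha$ is replaced by the \textit{clique cover number} $\theta$, the least number of cliques partitioning the vertex set. Consequently the conjecture holds for all perfect graphs, and every counterexample has $\alpha<\theta$.

\begin{proposition}\label{prop:theta}
Every hypergraph $\cH$ satisfies $\gi(\cH)\le\theta(\cH)$.
\end{proposition}

\begin{proof}
Fix a minimum dominating set $D$ and a partition into $\theta(\cH)$ cliques. Call a clique of the partition \textit{inner} if it is contained in $D$, and \textit{outer} otherwise. Let $F$ consist of one vertex from each inner clique, and let $J$ be the set of the other vertices of the inner cliques. Join $d\in J$ to an outer clique $Q$ if $d$ has a neighbor in $Q\setminus D$.

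Suppose that some $J'\subseteq J$ is joined to fewer than $|J'|$ outer cliques. In $D$, replace $J'$ by one vertex from each of these cliques. The new vertices dominate all neighbors of $J'$ outside $D$, and $F$ dominates $J'$. This gives a dominating set smaller than $D$, which is impossible. By Hall's theorem, $J$ can therefore be matched to distinct outer cliques.

From each outer clique choose a vertex outside $D$, adjacent to the vertex of $J$ matched to that clique if there is one. For each vertex of $F$ choose a neighbor outside $D$. We have chosen at most $\theta(\cH)$ vertices, and they form a dominating set disjoint from $D$.
\end{proof}

Our second theorem improves \eqref{eq:kmp} so that it meets Theorem~\ref{thm:main}. Let $f(k,\alpha,\gamma)$ be the largest inverse domination number of a $k$-uniform hypergraph with independence number $\alpha$ and domination number $\gamma$.

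\begin{theorem}\label{thm:upper}
\textbf{(a)} Every hypergraph $\cH$ with $\gamma(\cH)\ge6$ satisfies
$$\gi(\cH)\le\alpha(\cH)+\left\lfloor\frac{\gamma(\cH)}{2}\right\rfloor-2.$$

\textbf{(b)} Every hypergraph $\cH$ with $\alpha(\cH)\ge5$ satisfies
$$\gi(\cH)\le\left\lfloor\frac{3\alpha(\cH)-5}{2}\right\rfloor.$$
For every $k\ge2$ and every even $\alpha>\max\{5,k\}$, some connected $k$-uniform hypergraph with independence number $\alpha$ attains equality.

\medskip
\textbf{(c)} If $k\ge2$, $\alpha>\gamma\ge\max\{5,k\}$ and $\gamma$ is odd, then
$$f(k,\alpha,\gamma)=\alpha+\frac{\gamma-5}{2}.$$

\textbf{(d)} If $k\ge2$, $\alpha>\gamma>\max\{5,k\}$ and $\gamma$ is even, then
$$\alpha+\frac{\gamma}{2}-3\le f(k,\alpha,\gamma)\le\alpha+\frac{\gamma}{2}-2.$$
\end{theorem}

Section~\ref{sec:con} contains the construction for Theorem~\ref{thm:main}, and Section~\ref{sec:upper} contains the proof of Theorem~\ref{thm:upper}. In Section~\ref{sec:final} we list the remaining questions and show that even a weaker form of the conjecture fails.

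\section{Proof of Theorem~\ref{thm:main}}\label{sec:con}

We first construct a graph and then turn it into a $k$-uniform hypergraph. Put
$$r=\frac{\gamma-1}{2}\ge2\qquad\text{and}\qquad t=\alpha-\gamma-1\ge0 .$$

\medskip
\noindent\textbf{Construction.} For $j=1,\dots,2r$ let $A_j$ be an independent set of two vertices. For $i=1,\dots,r$ join $A_{2i-1}$ completely to $A_{2i}$, so that these sets span a $4$-cycle. Add a clique of four vertices
$$W_i=\{w_{ab}: a\in A_{2i-1},\ b\in A_{2i}\},$$
and join $w_{ab}$ to the two vertices of the $4$-cycle other than $a$ and $b$. We call $B_i=A_{2i-1}\cup A_{2i}\cup W_i$ a \textit{block}. The graph $G=G(r,t)$ consists of the $r$ disjoint blocks and three further sets:
\begin{itemize}
\item a clique $X=\{x_1,\dots,x_{2r}\}$;
\item an independent set $L$ of $t$ vertices;
\item a clique $D=\{d_0,d_1,\dots,d_{2r}\}$.
\end{itemize}
For $j\ge1$ the vertex $d_j$ is joined to $A_j\cup\{x_j\}$, and $d_0$ is joined to $W_1\cup\dots\cup W_r\cup L$. There are no other edges. The graph has $12r+t+1$ vertices, and it is connected because $D$ is a dominating clique.

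\medskip
The $4$-cycles prevent an independent set outside $D$ from dominating much more than half of $D$. Disjoint complete bipartite graphs play the same role in the extremal examples for independent transversals (see Szab\'o and Tardos \cite{ST}), and the relevance of such transversals to inverse domination was pointed out in \cite{KMP}. The cliques $W_i$ make it costly to use both sides of a $4$-cycle, without raising the independence number. The clique $X$ makes $D$ the only minimum dominating set.

\begin{claim}\label{clm:block}
Every block $B_i$ has the following properties.

\textbf{(i)} An independent set contains at most two vertices of $B_i$.

\textbf{(ii)} No vertex of $B_i$ dominates two of the three sets $A_{2i-1}$, $A_{2i}$, $W_i$.

\textbf{(iii)} If $a\in A_{2i-1}$ and $b\in A_{2i}$, then $\{a,b\}$ does not dominate $B_i$.
\end{claim}

\begin{proof}
The only other vertices of $B_i$ not adjacent to $w_{ab}$ are $a$ and $b$, and these two are adjacent. An independent subset of $B_i\setminus W_i$ lies in $A_{2i-1}$ or in $A_{2i}$. This gives (i), and also (iii). For (ii), the vertex $w_{ab}$ dominates neither $A_{2i-1}$ nor $A_{2i}$. A vertex of $A_j$ fails to dominate the other vertex of $A_j$ and two vertices of $W_i$.
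\end{proof}

\begin{claim}\label{clm:alpha}
$\alpha(G)=2r+t+2$.
\end{claim}

\begin{proof}
An independent set has at most two vertices in each block, at most one in each of $X$ and $D$, and at most $t$ in $L$. The set $A_1\cup A_3\cup\dots\cup A_{2r-1}\cup L\cup\{x_1,d_2\}$ attains this bound.
\end{proof}

\begin{claim}\label{clm:inverse}
The smallest size of a dominating set disjoint from $D$ is $3r+t$.
\end{claim}

\begin{proof}
Let $T$ be a dominating set disjoint from $D$. Then $L\subseteq T$. All neighbors of $B_i$ outside $B_i$ are in $D$, so $T\cap B_i$ dominates $B_i$. Hence $|T\cap B_i|\ge2$ by Claim~\ref{clm:block}(ii).

Suppose that $T$ contains neither $x_{2i-1}$ nor $x_{2i}$. To dominate $d_{2i-1}$ and $d_{2i}$, it must meet both $A_{2i-1}$ and $A_{2i}$. Then $|T\cap B_i|\ge3$ by Claim~\ref{clm:block}(iii). So in every case
$$|T\cap(B_i\cup\{x_{2i-1},x_{2i}\})|\ge3,$$
and summing over $i$ gives $|T|\ge3r+t$.

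For equality, take $L$ together with three vertices $a$, $w_{ab}$, $x_{2i}$ for each $i$, where $a\in A_{2i-1}$ and $b\in A_{2i}$ are arbitrary.
\end{proof}

\begin{claim}\label{clm:unique}
$D$ is the only dominating set with at most $2r+1$ vertices.
\end{claim}

\begin{proof}
Let $S$ be a dominating set with $|S|\le2r+1$, and put
$$s_i=|S\cap(B_i\cup\{d_{2i-1},d_{2i}\})|\qquad(i=1,\dots,r).$$
The only neighbors of $A_{2i-1}$, $A_{2i}$ and $W_i$ outside $B_i$ are $d_{2i-1}$, $d_{2i}$ and $d_0$, respectively. If one of these three vertices is missing from $S$, then the corresponding set is dominated by $S\cap B_i$, so $|S\cap B_i|\ge1$. If at least two are missing, then $|S\cap B_i|\ge2$ by Claim~\ref{clm:block}(ii). It follows that $s_i\ge2$ always, and that $s_i\ge3$ if $d_0\notin S$ and $S$ meets $\{d_{2i-1},d_{2i}\}$.

\medskip
\noindent\textsc{Case I}: $d_0\in S$. As $1+\sum_i s_i\ge2r+1$, the set $S$ is disjoint from $X$. Each $x_j$ must then be dominated by $d_j$, so $S=D$.

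\medskip
\noindent\textsc{Case II}: $d_0\notin S$. If $S\cap D=\emptyset$, then $|S|\ge3r$ by Claim~\ref{clm:inverse}. If $S$ contains all of $d_1,\dots,d_{2r}$, then every $s_i$ is at least $3$, and again $|S|\ge3r$. Both are impossible, because $3r>2r+1$. Thus $S$ contains some but not all of $d_1,\dots,d_{2r}$. Then some $s_i$ is at least $3$, and $S$ meets $X$. This gives $|S|\ge2r+2$, a contradiction.
\end{proof}

By Claims~\ref{clm:alpha}--\ref{clm:unique},
$$\gamma(G)=2r+1=\gamma,\qquad\alpha(G)=2r+t+2=\alpha,\qquad\gi(G)=3r+t=\alpha+\frac{\gamma-5}{2}.$$
This proves the theorem for $k=2$. The graph on $37$ vertices is $G(3,0)$.

For general $k\le\gamma$, form a graph $G'$ by replacing each vertex outside $D$ with a clique of $k-1$ copies. The vertices of $D$ keep a single copy, and copies of distinct vertices are adjacent exactly when the original vertices are. Every edge of $G'$ lies in a $k$-clique. For edges inside $D$ this holds because $|D|\ge k$. Any other edge lies in a clique formed by all copies of some $v\notin D$ and one copy of a neighbor of $v$. Hence the hypergraph $\cH$ whose edges are the $k$-cliques of $G'$ has the same adjacency relation as $G'$.

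Let $\pi$ send each copy to its original. A set $S$ is dominating in $G'$ if and only if $\pi(S)$ is dominating in $G$. Also, $\pi$ maps independent sets injectively to independent sets, and $G$ is isomorphic to an induced subgraph of $G'$. Therefore Claims~\ref{clm:alpha}--\ref{clm:unique} hold for $G'$ as well, and $\cH$ has the required parameters.
\hfill$\qed$

\section{Upper bounds}\label{sec:upper}

We now prove Theorem~\ref{thm:upper}. For the upper bounds it is enough to consider a graph $G$, and we abbreviate $\alpha(G)$ and $\gamma(G)$ to $\alpha$ and $\gamma$.

\subsection{Independent sets serving a dominating set}

\noindent\textbf{Definition.} Let $D$ be a minimum dominating set. An independent set $S$ \textit{serves} a vertex $d\in D$ if $d\in S$ or $d$ has a neighbor in $S\setminus D$.

\medskip
The case $c=\gamma$ of the next lemma appears in \cite{KMP}, and the proof is essentially the same.

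\begin{lemma}\label{lem:serve}
If an independent set serves $c$ vertices of a minimum dominating set, then $\gi(G)\le\alpha+\gamma-c$.
\end{lemma}

\begin{proof}
Let $S$ and $D$ be the two sets. Extend $S\setminus D$ to a maximal independent set $I$ of $G-D$, and let $R$ be the set of vertices of $D$ with no neighbor in $I$. The set $I\cup(R\cap S)$ is independent, and no vertex of $R\setminus S$ is served by $S$. Hence $|I|+|R|\le\alpha+\gamma-c$. Adding to $I$ one neighbor outside $D$ for each vertex of $R$ gives a dominating set disjoint from $D$.
\end{proof}

\begin{lemma}\label{lem:greedy}
Let $a$ be the largest size of an independent set contained in a minimum dominating set of $G$. If $a<\gamma$, then some independent set serves at least $(\gamma+a+1)/2$ vertices of some minimum dominating set.
\end{lemma}

\begin{proof}
Take a minimum dominating set $D$ and an independent set $F\subseteq D$ with $|F|=a$. By maximality, $F$ dominates $D$. We build a set $I$ disjoint from $D$, starting from $I=\emptyset$, and we write $C$ for the set of vertices of $D$ with a neighbor in $I$. As long as some vertex outside $D$ is not dominated by $F\cup I$ and has a neighbor in $D\setminus C$, add it to $I$.

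At the end $F\cup I$ is independent, $F\cap C=\emptyset$, and $|I|\le|C|$. Moreover, $F\cup I\cup C$ is a dominating set. As $|F|<\gamma$, the set $I$ is nonempty. Thus $F\cup I\cup C$ contains an independent set larger than $a$, so it is not a minimum dominating set. Hence $a+2|C|\ge\gamma+1$, and $F\cup I$ serves $a+|C|\ge(\gamma+a+1)/2$ vertices of $D$.
\end{proof}

\subsection{Completing the proof of Theorem~\ref{thm:upper}}

We begin with \textbf{(a)}. Let $\gamma\ge6$ and suppose for a contradiction that
\begin{equation}\label{eq:assume}
\gi(G)>\alpha+\lfloor\gamma/2\rfloor-2.
\end{equation}
Put $h=\lceil\gamma/2\rceil$, and note that $\gamma-h\ge3$. By Lemma~\ref{lem:serve},
\begin{equation}\label{eq:serve}
\text{no independent set serves more than $h+1$ vertices of a minimum dominating set.}
\end{equation}
An independent minimum dominating set would serve all its vertices, so $a<\gamma$ in Lemma~\ref{lem:greedy}. That lemma and \eqref{eq:serve} give $a\le2h+1-\gamma$. Thus $a=1$ if $\gamma$ is even, and $a\le2$ if $\gamma$ is odd. In particular,
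\begin{equation}\label{eq:triple}
\text{every dominating set containing three independent vertices has size at least $\gamma+1$.}
\end{equation}
Applying this to a maximum independent set gives $\alpha\ge\gamma+1$.

Fix a minimum dominating set $D$ and put $U=V(G)\setminus D$. For $Z\subseteq D$, let $N_U(Z)$ be the set of vertices of $U$ with a neighbor in $Z$. For an independent set $I\subseteq U$, let $C(I)$ be the set of vertices of $D$ with a neighbor in $I$, and let $M(I)=D\setminus C(I)$.

If $F\subseteq M(I)$ is independent, then $I\cup F$ is independent and serves $|C(I)|+|F|$ vertices of $D$. Since $\gamma>h+1$, statement \eqref{eq:serve} implies
\begin{equation}\label{eq:h}
|C(I)|\le h,\quad\text{and $M(I)$ is a clique if equality holds.}
\end{equation}
Call $I$ \textit{full} if $|C(I)|=h$. A full set $I$ dominates $N_U(M(I))$, because adding an undominated vertex of that set to $I$ would violate \eqref{eq:h}.

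\begin{claim}\label{clm:size}
Let $I\subseteq U$ be a nonempty independent set that dominates $N_U(M(I))$.

\textbf{(i)} If $C(I)$ dominates $D$, then $|I|+|C(I)|\ge\gamma+1$.

\textbf{(ii)} Otherwise $|I|+|C(I)|\ge\gamma$ and $C(I)$ is a clique.
\end{claim}

\begin{proof}
Let $M_0$ be the set of vertices of $D$ not dominated by $C(I)$. The set $C(I)$ is nonempty, and $D$ does not contain three independent vertices. Hence, if $M_0\neq\emptyset$, both $M_0$ and $C(I)$ are cliques. Let $F_0$ consist of one vertex of $M_0$ if there is one, and let $F_0=\emptyset$ otherwise.

The set $I\cup C(I)\cup F_0$ is dominating. Its subset $I\cup F_0$ is independent and has at least $\gamma-|C(I)|\ge\gamma-h\ge3$ vertices. Now \eqref{eq:triple} gives $|I|+|C(I)|+|F_0|\ge\gamma+1$.
\end{proof}

\begin{claim}\label{clm:full}
There is a full set $I$ with $|I|\le h$ such that $C(I)$ dominates $D$.
\end{claim}

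\begin{proof}
First we show that every $u\in U$ lies in a full set of size at most $h$. Start from $I=\{u\}$, and keep adding a vertex of $N_U(M(I))$ not dominated by $I$ while there is one. Each step enlarges $C(I)$, so $|I|\le|C(I)|$ at the end. Claim~\ref{clm:size} gives $2|C(I)|\ge\gamma$, so $I$ is full by \eqref{eq:h}.

Take any full set $I$ of size at most $h$. If $\gamma$ is even, then $a=1$, so $D$ is a clique and we are done. Let $\gamma$ be odd, and suppose that $C(I)$ does not dominate $D$. Then $C(I)$ and $M(I)$ are cliques, by Claim~\ref{clm:size}(ii) and \eqref{eq:h}. Take a full set $I'$ of size at most $h$ that contains a vertex of $N_U(M(I))$. The set $C(I')$ meets $M(I)$. It also meets $C(I)$, because $|M(I)|=h-1$. Hence it dominates $D$.
\end{proof}

Claims~\ref{clm:size}(i) and \ref{clm:full} give $2h\ge\gamma+1$. This is already a contradiction if $\gamma$ is even. From now on,
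$$\gamma=2h-1,\qquad h\ge4,\qquad\alpha\ge2h .$$
We will find a dominating set $T\subseteq U$ with $|T|\le3h-3$. Since $3h-3\le\alpha+\lfloor\gamma/2\rfloor-2$, this contradicts \eqref{eq:assume}.

Let $C=C(I)$ and $M=M(I)$ for a set $I$ given by Claim~\ref{clm:full}. Thus $|C|=h$, $|M|=h-1$, and $C$ dominates $D$. Let $\cI$ be the nonempty family of independent sets $I\subseteq U$ with $C(I)=C$ and $|I|\le h$. By Claim~\ref{clm:size}(i), every $I\in\cI$ has exactly $h$ vertices. In particular, no proper subset of $I$ belongs to $\cI$. So each $v\in I$ has a neighbor $d_v\in C$ that is adjacent to no other vertex of $I$. The map $v\mapsto d_v$ is a bijection from $I$ to $C$, and $C(I\setminus\{v\})=C\setminus\{d_v\}$. Note also that $I$ dominates $N_U(M)$ and is disjoint from it.

\begin{claim}\label{clm:swap}
Let $I\in\cI$ and $v\in I$.

\textbf{(i)} Some vertex $z\in N_U(M)$ has no neighbor in $I\setminus\{v\}$.

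\textbf{(ii)} For every such $z$, the set $I\cup\{z\}$ dominates $N_U(\{d_v\})$.
\end{claim}

\begin{proof}
If (i) fails, then $(I\setminus\{v\})\cup C$ is a dominating set of size $2h-1=\gamma$. It contains $h-1\ge3$ independent vertices, contrary to \eqref{eq:triple}.

For (ii), the set $I'=(I\setminus\{v\})\cup\{z\}$ is independent, and $C(I')$ contains $C\setminus\{d_v\}$ and a vertex of $M$. By \eqref{eq:h} it contains nothing else. Thus $I'$ is full and $d_v\in M(I')$, so $I'$ dominates $N_U(\{d_v\})$.
\end{proof}

The last step adapts an exchange argument used in \cite{KMP} for $\gamma=5$. For each $m\in M$ fix a neighbor $y_m\in U$, and let $Y=\{y_m:m\in M\}$. Choose $I\in\cI$ with as few edges to $Y$ as possible. Let $I_1$ be the set of vertices of $I$ that have a neighbor in $Y$. It is nonempty, as $I$ dominates $Y$. For each $v\in I$, fix a vertex $z_v$ as in Claim~\ref{clm:swap}(i).

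\medskip
\noindent\textsc{Case I}: $|I_1|\ge2$.

\smallskip
For $v\in I_1$, the set $I\cup Y$ dominates $N_U(\{d_v\})$. Indeed, suppose that it fails to dominate some $u\in N_U(\{d_v\})$. Then $(I\setminus\{v\})\cup\{u\}$ belongs to $\cI$ by \eqref{eq:h}, and it has fewer edges to $Y$ than $I$ does. Now put
$$T=I\cup Y\cup\{z_v:v\in I\setminus I_1\}.$$
The set $I\cup Y$ dominates $D$, $N_U(M)$, and $N_U(\{d_v\})$ for $v\in I_1$. The remaining sets $N_U(\{d_v\})$ are dominated by $T$ according to Claim~\ref{clm:swap}(ii). So $T$ is dominating, and $|T|\le h+(h-1)+(h-2)=3h-3$.

\medskip
\noindent\textsc{Case II}: $I_1=\{v_0\}$.

\smallskip
Pick $v_1\in I\setminus\{v_0\}$ and a neighbor $m_1\in M$ of $z_{v_1}$. Put
$$T=I\cup\{y_m:m\in M\setminus\{m_1\}\}\cup\{z_v:v\in I\setminus\{v_0\}\}.$$
This set dominates $D$ and $N_U(M)$. By Claim~\ref{clm:swap}(ii) it dominates $N_U(\{d_v\})$ for every $v\ne v_0$. It also contains some $y_m$, because $|M|\ge3$. This vertex has no neighbor in $I\setminus\{v_0\}$, so Claim~\ref{clm:swap}(ii) applies to $v_0$ with $z=y_m$. Thus $T$ is dominating, and $|T|\le h+(h-2)+(h-1)=3h-3$.

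\medskip
Both cases contradict \eqref{eq:assume}, which proves \textbf{(a)}.

\medskip
Next we prove \textbf{(b)}. If $\gamma=\alpha$, then a maximum independent set is a minimum dominating set, and Lemma~\ref{lem:serve} gives $\gi(G)\le\alpha$. If $\gamma\le5$, the same inequality is Theorem~1.2 of \cite{KMP}. This suffices, as $\alpha\le(3\alpha-5)/2$ for $\alpha\ge5$. In the remaining case $6\le\gamma\le\alpha-1$, and (a) gives
$$\gi(G)\le\alpha+\frac{\alpha-1}{2}-2=\frac{3\alpha-5}{2}.$$
For even $\alpha>\max\{5,k\}$, Theorem~\ref{thm:main} with $\gamma=\alpha-1$ gives a connected $k$-uniform hypergraph with $\gi=\frac32\alpha-3=\lfloor(3\alpha-5)/2\rfloor$.

\medskip
The upper bounds in \textbf{(c)} and \textbf{(d)} follow from (a), or from Theorem~1.2 of \cite{KMP} when $\gamma=5$. The lower bound in (c) is Theorem~\ref{thm:main}. For the lower bound in (d), apply Theorem~\ref{thm:main} with $\alpha-1$ and $\gamma-1$, and add one disjoint edge of size $k$. This increases each of $\alpha$, $\gamma$ and $\gi$ by one, and gives $\gi=\alpha+\gamma/2-3$.
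\hfill$\qed$

\section{Concluding remarks and open problems}\label{sec:final}

We have determined the largest possible value of $\gi-\alpha$ for every odd $\gamma\ge5$. For even $\gamma$ our bounds differ by one, and we do not know which is correct. The first such case is the only domination number for which the conjecture is still undecided: inequality \eqref{eq:conj} holds for $\gamma\le5$ by \cite{KMP}, and it fails for each $\gamma\ge7$ by Theorem~\ref{thm:upper}(c) and (d). Does some graph with $\gamma=6$ satisfy $\gi=\alpha+1$?

In the spirit of \cite{BPTV}, one can also ask for the least number of vertices in a $k$-uniform counterexample. For graphs it lies between $17$ and $37$, the lower bound being from \cite{KMP}. We used the assumption $k\le\gamma$ only to cover the clique $D$ by hyperedges, and we have not determined $f(k,\alpha,\gamma)$ for larger $k$.

Finally, one might hope to save the conjecture by dropping the requirement that one of the two dominating sets be minimum. Let $\gamma\gamma(G)$ be the smallest total size of two disjoint dominating sets (see \cite{JT}). Inequality \eqref{eq:conj} would have implied $\gamma\gamma(G)\le\gamma(G)+\alpha(G)$. This weaker inequality fails as well.

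\begin{theorem}
For every $q\ge1$ there is a graph $G$ on $37q$ vertices with
$$\gamma\gamma(G)\ge\gamma(G)+\alpha(G)+q.$$
\end{theorem}

\begin{proof}
The three parameters are additive over components, so it is enough to treat $q=1$. The graph $G(3,0)$ has $\gamma+\alpha=15$. Consider two disjoint dominating sets in it. If one of them is $D$, their total size is at least $7+9=16$ by Claim~\ref{clm:inverse}. Otherwise each has at least $8$ vertices by Claim~\ref{clm:unique}, and the total is again at least $16$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BPTV}
\textsc{Cs. Bujt\'as, B. Patk\'os, Zs. Tuza, and M. Vizer}, \textit{The minimum number of vertices in uniform hypergraphs with given domination number}, arXiv:1603.03557.

\bibitem{DDM}
\textsc{G. S. Domke, J. E. Dunbar, and L. R. Markus}, \textit{The inverse domination number of a graph}, Ars Combinatoria, 72 (2004), pp. 149--160.

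\bibitem{FHRV}
\textsc{A. Frendrup, M. A. Henning, B. Randerath, and P. D. Vestergaard}, \textit{On a conjecture about inverse domination in graphs}, Ars Combinatoria, 97A (2010), pp. 129--143.

\bibitem{Hed}
\textsc{S. T. Hedetniemi}, \textit{My top 10 graph theory conjectures and open problems}, in: Graph Theory: Favorite Conjectures and Open Problems 1, Springer, 2016.

\bibitem{JPW}
\textsc{P. D. Johnson, D. R. Prier, and M. Walsh}, \textit{On a problem of Domke, Dunbar, Haynes, Hedetniemi, and Markus concerning the inverse domination number}, AKCE International Journal of Graphs and Combinatorics, 7 (2010), pp. 217--222.

\bibitem{JT}
\textsc{B. K. Jose and Zs. Tuza}, \textit{Hypergraph domination and strong independence}, Applicable Analysis and Discrete Mathematics, 3 (2009), pp. 347--358.

\bibitem{KMP}
\textsc{E. Krop, J. McDonald, and G. J. Puleo}, \textit{Upper bounds for inverse domination in graphs}, Theory and Applications of Graphs, 8 (2021); arXiv:1907.05966.

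\bibitem{KS}
\textsc{V. R. Kulli and S. C. Sigarkanti}, \textit{Inverse domination in graphs}, National Academy Science Letters, 14 (1991), pp. 473--475.

\bibitem{Ore}
\textsc{O. Ore}, \textit{Theory of Graphs}, American Mathematical Society Colloquium Publications 38, 1962.

\bibitem{ST}
\textsc{T. Szab\'o and G. Tardos}, \textit{Extremal problems for transversals in graphs with bounded degree}, Combinatorica, 26 (2006), pp. 333--351.

\end{thebibliography}
\end{document}
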